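\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\usepackage{natbib}

\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strategy-proof Belief Aggregation Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A society pools its members' beliefs and uses the result to choose a public portfolio under a common utility index. Chambers, Echenique and Hayashi (2024) left open whether this can be done in a strategy-proof and non-dictatorial way when there are three or more states. We show that the answer depends on the common risk attitude.

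Under logarithmic utility there are anonymous strategy-proof rules with no veto power, for any number of states. Under every other real-analytic index, and at generic prices and wealth, every onto strategy-proof rule is dictatorial. For constant relative risk aversion the dichotomy holds at all prices and wealth. With four or more states, strategy-proofness and efficiency imply dictatorship for every index.
\end{abstract}

\section{Introduction}

Consider a group that must spread a common budget over several contingencies. Its members value the outcomes in the same way, but they disagree about the probabilities. If the group averages their reported beliefs, each member has a reason to overstate her view. We ask whether some other procedure makes honest reporting a dominant strategy without handing the decision to one person.

\citet{CEH} introduced this model and studied Nash implementation in it. They left the question of dominant strategies open. With two states the median works. With more states the classical theorems are silent: the preference domain is too small for the impossibility results, and the budget set lacks the product structure behind the possibility results.

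The following example shows that a product structure can nevertheless be present.

\begin{example}\label{ex:tree}
There are three states and three individuals, the common index is $u(z)=\ln z$, and prices and wealth equal one. If society adopts the belief $q$, it consumes $q_s$ in state $s$. Describe $q$ by the probability $\alpha$ of state 1 and the conditional probability $\beta$ of state 2 given $\{2,3\}$. An individual with belief $p$ obtains
\[
\bigl[p_1\ln\alpha+(p_2+p_3)\ln(1-\alpha)\bigr]+\bigl[p_2\ln\beta+p_3\ln(1-\beta)\bigr].
\]
Each bracket is single-peaked, with its peak at her own value of $\alpha$ or $\beta$. So the rule that takes the median of the reported $\alpha$'s and the median of the reported $\beta$'s cannot be manipulated.
\end{example}

The example uses a special property of the logarithm. One might hope that other indices admit other coordinates, or other rules altogether. We obtain three results.

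The first is that logarithmic utility admits a continuum of median rules, for any number of states (Proposition~\ref{prop:log}). They are anonymous, continuous and strategy-proof, and with three or more individuals nobody has veto power.

The second, and main, result is that the logarithm is the only exception among real-analytic indices (Theorem~\ref{thm:main}). For any other such index there is an open set of budgets, of full measure, at which every onto strategy-proof rule is dictatorial. No anonymity, efficiency, continuity or measurability is assumed of the rule. Under constant relative risk aversion $\gamma$, and at any budget, a non-dictatorial onto strategy-proof rule exists if and only if $\gamma=1$ (Corollary~\ref{cor:crra}). This contrasts with the monotonicity condition for Nash implementation, which \citet{CEH} find to be independent of the index.

The third is that, with four or more states, adding efficiency produces dictatorship for every index and every budget (Proposition~\ref{prop:eff}). The number four cannot be lowered.

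\subsection*{Related Literature}

The theorem of \citet{Gibbard} and \citet{Satterthwaite} was extended to public goods by \citet{Zhou}, who needs a domain containing all quadratic preferences. Here there is exactly one preference for each ideal point. Possibility results rest on medians \citep{Moulin}, applied coordinate by coordinate when preferences are separable \citep{BorderJordan}. \citet{BahelSprumont} study the manipulation of both tastes and beliefs over a product set of acts, and \citet{VarlootLaraki} study the manipulation of cumulative probabilities.

The Euclidean domain also has one preference for each ideal point. Its anonymous rules were studied in the plane by \citet{KimRoush} and in all dimensions by \citet{Jia}. \citet{PSS} show that anonymous, efficient, strategy-proof rules exist in the plane for odd populations, and not in higher dimensions. Proposition~\ref{prop:eff} is a counterpart for our domain that does not use anonymity.

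The closest work is \citet{ChenWang}. They prove dictatorship when the outcomes form the whole boundary of a strictly convex body and \emph{all} linear preferences are admissible. Their key step transports a bound on derivatives from the unanimous profiles to all profiles, and shows that convexified option sets are Minkowski summands of the body. \citet{Jia} obtains continuity by a similar comparison. Parts (a) and (b) of Lemma~\ref{lem:reg} adapt this argument to our setting. Beliefs, however, generate only positive linear preferences over utility acts. The remaining steps of Chen and Wang use the other directions, and Example~\ref{ex:tree} shows that their conclusion fails without them. The new elements here are a local restriction that any non-dictatorial rule places on the utility frontier (Lemma~\ref{lem:affine}), and the proof that this restriction singles out the logarithm.

\section{Beliefs, Portfolios and Incentives}\label{sec:model}

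The set of states is $S=\{1,\dots,m\}$, where $m\ge3$, and we put $d=m-1$. The set of individuals is $I=\{1,\dots,n\}$, where $n\ge 2$. A \df{belief} is a probability on $S$ with full support, and $\Delta$ is the set of beliefs. (Remark~\ref{rem:boundary} discusses zero probabilities.) A \df{rule} is a map $f:\Delta^I\to\Delta$.

The common index $u:\R_{++}\to\R$ is of class $C^2$, with $u'>0$, $u''<0$, $u'(0+)=\infty$ and $u'(\infty)=0$. It is \df{logarithmic} if it is a positive affine transformation of $\ln$. A \df{budget} is a pair $(\pi,w)\in\R^S_{++}\times\R_{++}$ of state prices and wealth. When society adopts $q$, it buys the portfolio $x(q)$ that maximizes $\sum_sq_su(x_s)$ subject to $\pi\cdot x=w$. The resulting \df{utility act} is $v(q)=(u(x_s(q)))_{s\in S}$, and an individual with belief $p$ obtains $p\cdot v(q)$.

\begin{description}
\item \textbf{Strategy-proofness}: $p_i\cdot v(f(\mathbf p))\ge p_i\cdot v(f(p_i',\mathbf p_{-i}))$ for all $\mathbf p$, $i$ and $p_i'$.
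\item \textbf{Efficiency}: At no profile $\mathbf p$ is there a belief that everybody weakly prefers, and somebody strictly prefers, to $f(\mathbf p)$.
\item \textbf{No Veto Power}: If at least $n-1$ individuals report $q$, the outcome is $q$.
\end{description}
A rule is \df{anonymous} if it is symmetric in the reports, \df{unanimous} if $f(q,\dots,q)=q$ for all $q$, and \df{dictatorial} if there is $i$ with $f(\mathbf p)=p_i$ for all $\mathbf p$.

Let $X:\R_{++}\to\R_{++}$ be the inverse of $1/u'$, and let $Y(y)=y/X'(y)$. The first-order conditions for the portfolio are
\begin{equation}\label{eq:foc}
x_s(q)=X(y_s(q)),\qquad y_s(q)=\frac{q_s}{\lambda(q)\pi_s},\qquad \sum_s\pi_sX(y_s(q))=w .
\end{equation}
They show that $x$ is a bijection from $\Delta$ to the strictly positive portfolios of cost $w$. They also define $\lambda$ and $v$ on all of $\R^S_{++}$, as $C^1$ functions that are homogeneous of degrees one and zero. The function $\phi=u^{-1}$ satisfies $\phi'(v_s)=y_s$ and $\phi''(v_s)=Y(y_s)$.

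The value $G(q)=q\cdot v(q)$ is convex, with gradient $v(q)$. Its Hessian $H_q=Dv(q)$ is positive semidefinite, and by \eqref{eq:foc} its kernel is $\R q$. Let $T=\{\xi\in\R^S:\sum_s\xi_s=0\}$. Then $H_q$ maps $T$ bijectively onto $q^\perp=\{a:a\cdot q=0\}$, and
\[
\langle\xi,\zeta\rangle_q=\xi\cdot H_q\zeta
\]
is an inner product on $T$. We record three elementary facts.

First, utility falls strictly along each ray from the true belief, because the derivative of $p\cdot v(p+t\xi)$ is $-t\langle\xi,\xi\rangle_{p+t\xi}$. In particular, $p\cdot v(q_k)\to G(p)$ implies $q_k\to p$.

Second, a rule is efficient if and only if its outcome always lies in the convex hull of the reports. If $q$ is in the hull, it uniquely maximizes a weighted average of the utilities. If it is not, there is $a\in q^\perp$ with $a\cdot p_i>0$ for all $i$, and everybody gains from a small move in the direction $\xi\in T$ with $H_q\xi=a$.

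Third, strategy-proof rules have the property that \citet{CEH} call Recursive Invariance.
\begin{description}
\item \textbf{Recursive Invariance}: If $f(\mathbf p)=q$, the outcome remains $q$ when reports $p_i$ are replaced by points of the segments $[p_i,q]$.
\end{description}
Indeed, once $p_i$ moves toward $q$, the belief $q$ is the unique best outcome that $i$ can attain. It follows that an onto strategy-proof rule is unanimous.

\section{Logarithmic Utility and a Family of Median Rules}\label{sec:log}

Fix real numbers $\theta_1<\dots<\theta_m$. For $p\in\Delta$, the function
\[
\psi_p(t)=\sum_s\frac{p_s}{t-\theta_s}
\]
decreases strictly from $+\infty$ to $-\infty$ on each interval $(\theta_k,\theta_{k+1})$. Let $\tau_k(p)$ be its zero there, for $k=1,\dots,d$.\footnote{These are the classical elliptic coordinates of the point $(\sqrt{p_s})_s$ on the sphere, and \eqref{eq:elliptic} is their standard inversion formula; see \citet{KalninsMiller}.} The polynomial $\psi_p(t)\prod_s(t-\theta_s)$ is monic of degree $d$, so it equals $\prod_k(t-\tau_k(p))$. Evaluating at $\theta_s$ gives
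\begin{equation}\label{eq:elliptic}
p_s=\frac{\prod_k(\theta_s-\tau_k(p))}{\prod_{j\ne s}(\theta_s-\theta_j)} .
\end{equation}
Conversely, for any numbers $\tau_k\in(\theta_k,\theta_{k+1})$ the right side of \eqref{eq:elliptic} is positive, and by Lagrange interpolation it defines a belief with these zeros. So $\tau$ is a homeomorphism from $\Delta$ onto $\prod_k(\theta_k,\theta_{k+1})$.

The \df{root-median rule} selects the belief $q$ for which each $\tau_k(q)$ is the median of $\tau_k(p_1),\dots,\tau_k(p_n)$. When $n$ is even we use the upper median.

\begin{proposition}\label{prop:log}
Let $u$ be logarithmic. At every budget, the root-median rule is onto, anonymous, continuous and strategy-proof. It satisfies No Veto Power if $n\ge3$, and it is efficient if $m=3$ and $n$ is odd.
\end{proposition}

\begin{proof}
Only strategy-proofness and efficiency need an argument. Take $u=\ln$, so that $v_s(q)=\ln q_s+\ln(w/\pi_s)$. By \eqref{eq:elliptic}, up to a term that does not depend on $q$,
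\[
p\cdot v(q)=\sum_{k=1}^d\ \sum_sp_s\ln|\tau_k(q)-\theta_s| .
\]
As a function of $\tau_k(q)$, the $k$th summand has derivative $\psi_p$. It is therefore single-peaked at $\tau_k(p)$. A false report can only move a median away from the reporter's peak, so it raises none of the summands.

Let $m=3$, let $n$ be odd, and let $q$ be the outcome. The sign of $\tau_k(p)-\tau_k(q)$ is the sign of $\psi_p(\tau_k(q))$, which is linear in $p$. We thus have two lines that cross at $q$, and each closed side of each line contains a majority of the reports. Two majorities intersect, so each of the four closed quadrants contains a report. Any open half-plane with $q$ on its boundary misses one of these quadrants. Hence $q$ is in the convex hull of the reports.
\end{proof}

\section{Strategy-proof Aggregation of Two Beliefs}\label{sec:two}

We return to a general index and fix a budget. In Lemmas~\ref{lem:reg}--\ref{lem:affine}, $f$ is an onto strategy-proof rule for two individuals, who report $p$ and $r$. We extend $f$ to $\R^S_{++}\times\R^S_{++}$ by normalizing the reports, and put
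\[
U(p,r)=v(f(p,r)),\qquad W_p(r)=G(r)-r\cdot U(p,r).
\]
Thus $W_p(r)\ge0$ is the loss of individual 2 relative to her ideal. The proof of (a) and (b) below follows the method of \citet{ChenWang}.

\begin{lemma}\label{lem:reg}
(a) $U$ and $f$ are locally Lipschitz.

(b) For every $p$, the function $W_p$ is convex, and $\nabla W_p(r)=v(r)-U(p,r)$.

(c) If $0<\eps\le t$ and $p,\,p+th\in\R^S_{++}$, then
\[
U(p+\eps h,p+th)=U(p,p+th)+\nabla W_p(p+\eps h).
\]
\end{lemma}

\begin{proof}
By strategy-proofness, $V_1=p\cdot U$ is convex in $p$, $V_2=r\cdot U$ is convex in $r$, and $U$ is a subgradient of each. Since $U_s\le u(w/\pi_s)$ and $r\cdot U(p,r)\ge r\cdot v(p)$, the map $U$ is locally bounded. For each $p$ it equals $\nabla_rV_2$ for almost all $r$. So $V_1$ is Lebesgue measurable in $r$ and continuous in $p$, hence jointly measurable. As $U=\nabla_pV_1$ wherever this gradient exists, $U$ is measurable too. In the sense of distributions, therefore, $U=\nabla_pV_1=\nabla_rV_2$, and
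\[
A=D_pU,\qquad A'=D_rU
\]
are symmetric and positive semidefinite.

Homogeneity gives $(p\cdot\nabla_p)U=0$ and $(r\cdot\nabla_r)A=0$. Using the symmetry of $A'$ and then that of $A$,
\[
\sum_sp_s\,\partial_{r_s}\partial_{p_j}U_k
=\partial_{r_k}\sum_sp_s\,\partial_{p_j}U_s
=\partial_{r_k}\sum_sp_s\,\partial_{p_s}U_j=0 .
\]
Hence $((r-p)\cdot\nabla_r)A=0$. In the variables $(p,h)$, where $h=r-p$, this says that
\begin{equation}\label{eq:transport}
A(p,p+\eps h)=A(p,p+h)\qquad(0<\eps\le1)
\end{equation}
as distributions on $\{(p,h):p,\,p+h\in\R^S_{++}\}$. In the semidefinite order we get
\[
D_p\bigl[U(p,p+\eps h)\bigr]=A(p,p+\eps h)+A'(p,p+\eps h)\succeq A(p,p+h).
\]
Individual 1 can copy the other report, so $p\cdot U(p,p+\eps h)\ge p\cdot v(p+\eps h)$. Thus $U(p,p+\eps h)\to v(p)$ as $\eps\to0$, pointwise and with locally uniform bounds. It follows that $0\preceq A\preceq H_p$. Symmetrically, $0\preceq A'\preceq H_r$.

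So $U$ agrees almost everywhere with a locally Lipschitz map. If a selection of subgradients of a convex function agrees almost everywhere with a continuous map, the function is $C^1$ and they agree everywhere. Apply this in $p$ for almost every $r$, and then in $r$ for every $p$. We find that $U$ itself is locally Lipschitz. So is $f$, which is the normalization of $(\pi_s\phi'(U_s))_s$. This proves (a). The function $W_p(r)$ is jointly continuous, and its distributional Hessian in $r$ is $H_r-A'\succeq0$. Mollifying gives (b).

For (c), fix $\eps$ and $t$. By \eqref{eq:transport} and Fubini's theorem, for almost every $(p,h)$ and almost every $\tau\in(0,\eps)$, the map $U$ is differentiable at $(p+\tau h,p+th)$ and at $(p+\tau h,p+\eps h)$, with the same derivative in its first argument. Integrating over $\tau$ gives
\[
U(p+\eps h,p+th)-U(p,p+th)=v(p+\eps h)-U(p,p+\eps h).
\]
By continuity this holds for all $(p,h)$.
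\end{proof}

The \df{option set} of individual 2 is $O(p)=\{f(p,r):r\in\Delta\}$. Its \df{tangent cone} at $z\in O(p)$ is the closure of $\R_+(O(p)-z)$. We use the theorem of \citet{Moreau}: given a closed convex cone $K$ with polar $K^\circ$, every $\xi$ has a unique \df{decomposition} $\xi=\eta+\nu$ into orthogonal vectors $\eta\in K$ and $\nu\in K^\circ$, and $\eta$ is the projection of $\xi$ on $K$. For a tangent cone at $z$, these notions refer to $\langle\cdot,\cdot\rangle_z$. Rays are always understood to be cut off where they leave $\Delta$.

\begin{lemma}\label{lem:option}
(a) $O(p)$ is convex and closed in $\Delta$, and contains $p$. If $f(p,r)=q$, then $\langle r-q,z-q\rangle_q\le0$ for all $z\in O(p)$.

(b) If $f(p,r)=q$, the outcome remains $q$ when either report moves anywhere along its ray from $q$.

(c) Let $z\in O(p)$, and let $\xi=\eta+\nu$ be the decomposition of $\xi\in T$ for the tangent cone at $z$. Then $f(p,z+\eps\xi)=z+\eps\eta+o(\eps)$ as $\eps\downarrow0$, and $f(p,z+t\nu)=z$ for $t\ge0$. If $z=p$, then $f(p-t'\eta,p+t\nu)=p$ for all $t,t'\ge0$.
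\end{lemma}

\begin{proof}
(a) The set $O(p)$ is the zero set in $\Delta$ of the nonnegative convex function $W_p$. The inequality is the first-order condition for maximizing $r\cdot v$ on $[q,z]$.

(b) The vector field $r\mapsto f(p,r)-r$ is locally Lipschitz. By Recursive Invariance, its trajectory from any $r'$ runs straight toward $f(p,r')$, and the outcome is constant along it. Let $r\ne q$. Solving the differential equation backward for a short time, we find $r'\ne r$ whose trajectory passes through $r$. Then $f(p,r')=q$, and $r'$ lies beyond $r$ on the ray from $q$. So the part of the ray with outcome $q$ is a relatively closed initial interval with no last point, and it is the whole ray. The same argument applies to individual 1.

(c) Let $q_\eps=f(p,z+\eps\xi)$. Since $f(p,z)=z$, the vectors $(q_\eps-z)/\eps$ are bounded. Any limit point $\eta'$ lies in the tangent cone. Apply (a) with the option $z+\eps\zeta$, where $\zeta\in\R_+(O(p)-z)$, and divide by $\eps^2$. The limit is $\langle\xi-\eta',\zeta-\eta'\rangle_z\le0$, so $\eta'=\eta$. By (b), the outcome is still $q_\eps$ when the second report is replaced by $q_\eps+(t/\eps)(z+\eps\xi-q_\eps)$, which tends to $z+t\nu$. When $z=p$ we may also replace the first report by $q_\eps+(t'/\eps)(p-q_\eps)$, which tends to $p-t'\eta$. Now use continuity.
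\end{proof}

An individual is \df{decisive} for $q$ if the outcome is $q$ whenever she reports $q$. An \df{orthogonal pair} at $q$ is a pair of nonzero vectors $\xi,\zeta\in T$ such that
\[
\langle\xi,\zeta\rangle_q=0\qquad\text{and}\qquad f(q+t\xi,q+t'\zeta)=q\ \text{ for all }t,t'\ge0 .
\]

\begin{lemma}\label{lem:pairs}
(a) If nobody is decisive for $q$, the differences $\zeta-\xi$ of orthogonal pairs at $q$ cover a nonempty open subset of $T$.

(b) If the beliefs for which somebody is decisive have a convex hull that is dense in $\Delta$, then $f$ is dictatorial.
\end{lemma}

\begin{proof}
(a) Let $K$ be the tangent cone of $O(q)$ at $q$. By Lemma~\ref{lem:option}(c), individual 1 is decisive if $K=\{0\}$, and individual 2 is decisive if $K=T$. Otherwise the length of the projection on $K$ takes both values $0$ and $1$ on the unit sphere. The sphere is connected because $d\ge2$. So on a nonempty open set both terms of the decomposition $\eta+\nu$ are nonzero, and then $(-\eta,\nu)$ is an orthogonal pair.

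(b) Let $C_i$ be the set of beliefs for which $i$ is decisive. The set $C_2=\bigcap_pO(p)$ is convex and closed in $\Delta$, and likewise $C_1$. If $p\in C_1$ and $r\in C_2$, then $p=f(p,r)=r$. Since $C_1\cup C_2$ has more than one point, one of the two sets is empty. The other is then $\Delta$.
\end{proof}

The next lemma turns an orthogonal pair into a condition on the index and the budget alone. For $z\in\R^S_{++}$ and $a\in\R^S$, define
\[
B(z,a)=\lambda(z)\sum_s\pi_sY(y_s(z))\,a_s^2 .
\]
This is homogeneous of degree one in $z$. When $a\cdot z=0$, the vector $a$ is a fair bet in utility units, and $B(z,a)$ measures the second-order cost of adding that bet to $v(z)$.

\begin{lemma}\label{lem:affine}
Let $u$ be of class $C^4$, and let $(\xi,\zeta)$ be an orthogonal pair at $q$. Then $B(q+t\xi,H_q\zeta)$ and $B(q+t\zeta,H_q\xi)$ are affine functions of $t\ge0$.
\end{lemma}

\begin{proof}
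Let
\[
\Gamma(z,\delta)=\lambda(z)\Bigl[\sum_s\pi_s\phi(v_s(z)+\delta_s)-w\Bigr]
\]
be the scaled excess cost of the act $v(z)+\delta$. We first show that
\begin{equation}\label{eq:feasible}
\Gamma(z,\nabla W_p(r))\le0\qquad\text{for } z\in O(p),\ r\in\Delta,
\end{equation}
whenever the left side is defined. Put $\delta=\nabla W_p(r)$. As $W_p$ is convex and homogeneous of degree one, $r'\cdot\delta\le W_p(r')$ for all $r'$. Also $r'\cdot v(z)\le r'\cdot U(p,r')$. Adding, $r'\cdot(v(z)+\delta)\le G(r')$ for all $r'$. If the portfolio that delivers $v(z)+\delta$ cost more than $w$, scaling it down to cost $w$ would give some $x(r')$, and the inequality would fail at this $r'$. This proves \eqref{eq:feasible}.

Next, if $\delta_\eps=\eps a+o(\eps)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Gamma(z,\delta_\eps)=z\cdot\delta_\eps+\tfrac12\eps^2B(z,a)+o(\eps^2).
\end{equation}
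For $z=(1-\alpha)z_0+\alpha z_1$ the linear terms cancel, and
\begin{multline}\label{eq:three}
\Gamma(z,\delta_\eps)-(1-\alpha)\Gamma(z_0,\delta_\eps)-\alpha\Gamma(z_1,\delta_\eps)\\
=\tfrac12\eps^2\bigl[B(z,a)-(1-\alpha)B(z_0,a)-\alpha B(z_1,a)\bigr]+o(\eps^2).
\end{multline}

Claim: Let $K$ be the tangent cone of $O(p)$ at $p$. Let $\eta\in K$ and $\nu\in K^\circ$ be orthogonal, and put $a=H_p\nu$. Then the second derivative of $B(\cdot,a)$ at $p$ in the direction $\eta$ is zero.

To prove the Claim, note that $a\cdot z\le0$ on $O(p)$. Let $h=\eta+\nu$ and, for small $t,\eps>0$, put
\[
q_t=f(p,p+th)=p+t\eta+o(t),\qquad
\delta_\eps=\nabla W_p(p+\eps h)=v(p+\eps h)-v(q_\eps).
\]
Then $\delta_\eps=\eps a+o(\eps)$. By Lemma~\ref{lem:reg}(c), $v(q_t)+\delta_\eps$ is a value of $U$ when $\eps\le t$, so $\Gamma(q_t,\delta_\eps)=0$. In particular $a\cdot q_t=0$, by \eqref{eq:taylor}. Take $z_0=q_{t'}$, $z_1=q_t$, and any $z$ between them. All three points are in $O(p)$. By \eqref{eq:feasible} the left side of \eqref{eq:three} is at most zero for small $\eps$, so the bracket is at most zero.

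For the opposite inequality, write $a=H_z\nu'$ with $\nu'\in T$, which is possible because $a\cdot z=0$. Then $\nu'$ is in the polar of the tangent cone of $O(p)$ at $z$, so $f(p,z+\eps\nu')=z$. Hence
\[
\delta'_\eps=\nabla W_p(z+\eps\nu')=v(z+\eps\nu')-v(z)=\eps a+o(\eps).
\]
Now $\Gamma(z,\delta'_\eps)=0$, while $\Gamma(z_0,\delta'_\eps)$ and $\Gamma(z_1,\delta'_\eps)$ are at most zero. So the bracket in \eqref{eq:three} is at least zero.

Thus $B(\cdot,a)$ is affine on $[q_{t'},q_t]$ and, letting $t'\to0$, on $[p,q_t]$. It is of class $C^2$, and its second derivative at $p$ vanishes in the direction $(q_t-p)/t$. Letting $t\to0$ proves the Claim.

Finally, let $a=H_q\zeta$ and $p=q+t\xi$, with $t>0$. For small $t'>0$ we have $f(p,q+t'\zeta)=q$. So $q\in O(p)$, and $a\cdot z\le0$ on $O(p)$ by Lemma~\ref{lem:option}(a). Orthogonality gives $a\cdot\xi=a\cdot p=0$. The Claim therefore applies at $p$, with $\eta=-\xi$ and with $\nu$ defined by $H_p\nu=a$. Hence $B(q+t\xi,a)$ has zero second derivative at every $t>0$. The other assertion follows by exchanging the individuals.
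\end{proof}

\subsection{More than two individuals}

Given a partition of $I$, we obtain a \df{merged} rule by letting all members of each block submit one common report. Merging preserves unanimity and efficiency. It also preserves strategy-proofness, as one sees by changing the reports in a block one at a time. The following reduction is of a standard kind \citep[compare][]{Sen}.

\begin{lemma}\label{lem:merge}
Let $f$ be onto, strategy-proof and non-dictatorial. Then some merged rule is either a non-dictatorial two-person rule, or a three-person rule with No Veto Power. In both cases there is an onto, strategy-proof, non-dictatorial two-person rule at the same budget.
\end{lemma}

\begin{proof}
Suppose that every two-block merger is dictatorial. Call $C\subseteq I$ winning if the outcome is $q$ whenever all members of $C$ report $q$, for every $q$. A block $C$ that dictates in the merger $\{C,I\setminus C\}$ is winning. Indeed, by Recursive Invariance, any outcome that the others can induce is also induced when they all report it. So for each $C$, either $C$ or its complement is winning.

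A minimal winning set has at least two members. Split it into nonempty sets $C_1$ and $C_2$, and let $C_3$ consist of the remaining individuals. Neither $C_1$ nor $C_2$ is winning, so $C_2\cup C_3$ and $C_1\cup C_3$ are winning, and $C_3\ne\emptyset$. The merger $\{C_1,C_2,C_3\}$ thus has No Veto Power.

Fix the third report of this rule at $z$. The resulting two-person rule is unanimous and strategy-proof. It is not dictatorial, because either individual can enforce $z$.
\end{proof}

\section{Dictatorial Belief Aggregation}\label{sec:main}

Under logarithmic utility $Y(y)$ is proportional to $y$. Then $B(z,a)$ is linear in $z$, and Lemma~\ref{lem:affine} imposes no restriction. We measure the departure from this case by
\[
Z(y)=Y(y)-yY'(y)=Y(y)^2X''(y).
\]
Since $X(0+)=0$, the function $Z$ vanishes on an interval $(0,y_0)$ exactly when $u$ is logarithmic on $(0,X(y_0))$. We begin with a case that can be settled by inspecting signs.

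\begin{proposition}\label{prop:convex}
Let $u$ be of class $C^4$ and not logarithmic on any interval $(0,z_0)$. If $Y$ is convex, then at every budget every onto strategy-proof rule is dictatorial.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:merge} we may take $n=2$. Let $(\xi,\zeta)$ be an orthogonal pair at $q$, and put $a=H_q\zeta$ and $a'=H_q\xi$. Dots denote derivatives along $q+t\xi$ at $t=0$, so $\dot y_s=Y(y_s)a'_s$. Because $\lambda y_s$ is affine in $t$, for any $C^2$ function $F$ the second derivative of $\lambda F(y_s)$ is
\[
\lambda F''(y_s)\dot y_s^2+\ddot\lambda\,\bigl(F(y_s)-y_sF'(y_s)\bigr).
\]
Let $Q(a)=\sum_s\pi_sZ(y_s)a_s^2$. Applying the formula to $\sum_s\pi_s\lambda X(y_s)=\lambda w$, and then to $B$ with Lemma~\ref{lem:affine}, gives
\[
\ddot\lambda\sum_s\pi_sy_sX'(y_s)=\lambda Q(a'),\qquad
\lambda\sum_s\pi_sa_s^2Y''(y_s)\dot y_s^2+\ddot\lambda\,Q(a)=0 .
\]
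Hence $Q(a)Q(a')\le0$. So if $Q$ is definite on $q^\perp$, there is no orthogonal pair, and somebody is decisive for $q$.

If $Z<0$ everywhere, this applies to every $q$. Otherwise, since $Z'=-yY''\le0$ and $Z$ does not vanish identically near zero, $Z$ exceeds a positive constant near zero. As $q_j\to1$ we have $y_s\to0$ for $s\ne j$, while $y_j\to1/u'(w/\pi_j)$. Moreover $|a_j|/|a|\to0$, uniformly over nonzero $a\in q^\perp$. So $Q$ is positive definite on $q^\perp$ near each vertex of the simplex. In both cases Lemma~\ref{lem:pairs}(b) applies.
\end{proof}

In general the two terms in the second derivative of $B$ can cancel, and we must use derivatives of all orders.

\begin{theorem}\label{thm:main}
Let $m\ge3$, and let $u$ be real-analytic on $\R_{++}$ and not logarithmic. There is an open set of budgets, whose complement has Lebesgue measure zero, at which every onto strategy-proof rule, for any number of individuals, is dictatorial.
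\end{theorem}

The idea is that Lemma~\ref{lem:affine} gives polynomial equations for the orthogonal pairs, and Lemma~\ref{lem:pairs} says that they have many solutions. If this were so for a large set of budgets, the equations would have many complex solutions at every budget. We rule that out by making all states but one very cheap. We use standard facts about complex algebraic sets \citep[Chapters 1--3]{Mumford}, which we state as they are needed. The empty set has dimension $-1$.

\medskip
\begin{proof}
By Lemma~\ref{lem:merge} we may take $n=2$. The functions $X$, $Y$ and $Z$ are analytic, and $Z\not\equiv0$. Suppose that $Y$ is a polynomial. Its degree is at most two, because $X'=y/Y$ and $X(\infty)=\infty$. Being positive on $\R_{++}$, it is then convex, and Proposition~\ref{prop:convex} applies. We therefore assume that no derivative of $Y$ vanishes identically.

\medskip
\textbf{Step 1: Exceptional parameters.} By \eqref{eq:foc}, the triples $(\pi,w,q)$ correspond analytically and bijectively to the parameters $(\pi,y)\in\R^S_{++}\times\R^S_{++}$. Here $w=\sum_s\pi_sX(y_s)$, and $q$ is proportional to $\hat q=(\pi_sy_s)_s$, for which $\lambda(\hat q)=1$. For $b\in\R^d$ put $\hat b=(\pi_1b_1,\dots,\pi_db_d,0)$, and define
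\[
F_k(b,c)=\frac{d^k}{dt^k}\Big|_{t=0}B\bigl(\hat q+t\hat b,\,H_{\hat q}\hat c\bigr),\qquad k\ge2 .
\]
This polynomial is homogeneous of degree $k$ in $b$ and of degree two in $c$. Its coefficients are analytic in $(\pi,y)$. Let $\PP$ be the projective space of $\C^d$, and let
\[
\mathcal Z(\pi,y)=\{([b],[c])\in\PP\times\PP:\ F_k(b,c)=F_k(c,b)=0\text{ for all }k\ge2\}.
\]
Call $(\pi,y)$ \df{exceptional} if $\dim\mathcal Z(\pi,y)\ge d-2$.

Suppose that, under some onto strategy-proof rule, nobody is decisive for $q$. Identify $T$ with the space of vectors $\hat b$ by projecting along $q$. By Lemma~\ref{lem:affine} and the homogeneity of $B$, every orthogonal pair represents a point of $\mathcal Z$. The set of all pairs $(b,c)$ that represent points of $\mathcal Z$ has dimension $\dim\mathcal Z+2$. By Lemma~\ref{lem:pairs}(a), its image under $(b,c)\mapsto c-b$ contains an open subset of $\R^d$, and so is Zariski dense in $\C^d$. Hence $(\pi,y)$ is exceptional.

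Now embed $\PP\times\PP$ in a projective space. A projective algebraic set has dimension at least $d-2$ if and only if it meets every linear subspace $L$ of codimension $d-2$. By compactness, $\mathcal Z$ meets $L$ if and only if each finite subsystem of its equations has a solution in $L\cap(\PP\times\PP)$. By the main theorem of elimination theory, each such condition is equivalent to the vanishing of finitely many polynomials in the coefficients. The exceptional parameters are therefore the common zeros of a family of analytic functions.

Suppose that some parameter, corresponding to $(\pi^0,w^0,q^0)$, is not exceptional. Then there is an analytic function $\Psi(\pi,w,q)$ that is nonzero there and vanishes at all exceptional parameters. The budgets with $\Psi(\pi,w,q^0)\ne0$ form an open set of full measure. At any such budget $\Psi(\pi,w,\cdot)$ is nonzero on a dense subset of $\Delta$, and Lemma~\ref{lem:pairs}(b) gives dictatorship. It remains to derive a contradiction from the assumption that \emph{every} parameter is exceptional.

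\medskip
\textbf{Step 2: Cheap states.} Choose positive numbers $\rho_1,\dots,\rho_d$ that are algebraically independent over $\mathbb Q$. From now on sums run over $s\le d$. Put $\bar\rho=\sum\rho_s$ and $N(c)=\sum\rho_sc_s^2$. Choose $e>0$ with $Z(e)\ne0$ and $Y^{(k)}(e)\ne0$ for all $k\ge2$. This excludes only countably many values of $e$. Consider the parameters
\[
\pi=(\sigma\rho_1,\dots,\sigma\rho_d,1),\qquad y=(e,\dots,e),\qquad\sigma>0 .
\]
Along $\hat q+t\hat b$, the multiplier $\lambda$ solves
\[
\sigma\sum\rho_sX\Bigl(\frac{e+tb_s}{\lambda}\Bigr)+X\Bigl(\frac e\lambda\Bigr)=(1+\sigma\bar\rho)X(e).
\]
By implicit differentiation, its $t$-derivatives at $t=0$ are polynomials in $b$, $\sigma$ and $(1+\sigma\bar\rho)^{-1}$. The solution is also analytic near $(t,\sigma)=(0,0)$, where
\[
\lambda=1+\sigma\Lambda(t)+O(\sigma^2),\qquad
\Lambda(t)=\frac{\sum\rho_s\,[X(e+tb_s)-X(e)]}{eX'(e)} .
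\]
From $dv_s=dy_s/Y(y_s)$ we find that $Y(e)H_{\hat q}\hat c=(c_1-\bar c,\dots,c_d-\bar c,-\bar c)$, with $\bar c=\sigma\sum\rho_sc_s/(1+\sigma\bar\rho)$. So $E_k=Y(e)^2F_k/\sigma$ is the $k$th derivative at $t=0$ of
\[
\sum\rho_s(c_s-\bar c)^2\,\lambda Y\Bigl(\frac{e+tb_s}{\lambda}\Bigr)+\frac{\bar c^2}{\sigma}\,\lambda Y\Bigl(\frac e\lambda\Bigr).
\]
It follows that
\begin{equation}\label{eq:Ek}
E_k(\sigma,b,c)=Y^{(k)}(e)\sum\rho_sc_s^2b_s^k+\sigma R_k(\sigma,b,c),
\end{equation}
where $R_k$ is a polynomial in $b$, $c$, $\sigma$ and $(1+\sigma\bar\rho)^{-1}$. When $b$ and $c$ have disjoint supports, the only term of order $\sigma$ that depends on $t$ is $\sigma\Lambda(t)Z(e)N(c)$. In that case
\begin{equation}\label{eq:Rk}
R_k(0,b,c)=M\,X^{(k)}(e)\,N(c)\sum\rho_sb_s^k,\qquad M=\frac{Z(e)}{eX'(e)}\ne0 .
\end{equation}

\medskip
\textbf{Step 3: The limit of the solution sets.} Let $\mathbb A=\C\setminus\{-1/\bar\rho\}$. The equations $E_k(\sigma,b,c)=E_k(\sigma,c,b)=0$, for $k\ge2$, define an algebraic subset of $\mathbb A\times\PP\times\PP$. By assumption, its fiber over each $\sigma>0$ has dimension at least $d-2$. One of its finitely many irreducible components, say $\mathcal W$, has fibers of such dimension over infinitely many $\sigma$. These fibers are proper closed subsets of $\mathcal W$, so $\dim\mathcal W\ge d-1$. The projection of $\mathcal W$ to $\mathbb A$ is Zariski closed and infinite, so it is all of $\mathbb A$. The fiber $\mathcal W_0$ over $\sigma=0$ is thus nonempty. Being cut out by one equation, it has dimension at least $d-2$. Also, a nonempty Zariski open subset of an irreducible variety is dense in the usual topology. So each point of $\mathcal W_0$ is a limit of points of $\mathcal W$ with $\sigma\ne0$.

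We claim that $b$ and $c$ have disjoint supports at each point of $\mathcal W_0$. By \eqref{eq:Ek},
\[
\sum\rho_sc_s^2b_s^k=\sum\rho_sb_s^2c_s^k=0\qquad(k\ge2).
\]
Suppose that $b_jc_j\ne0$. Form the matrix $\Pi$ whose rows are indexed by the distinct nonzero values $\beta$ of the coordinates of $b$, whose columns are indexed by the distinct nonzero values $\gamma$ of the coordinates of $c$, and whose entries are
\[
\Pi_{\beta\gamma}=\sum_{s:\ b_s=\beta,\ c_s=\gamma}\rho_s .
\]
By the Vandermonde determinant, $\sum_\gamma\Pi_{\beta\gamma}\gamma^2=0$ for each $\beta$, and $\sum_\beta\beta^2\Pi_{\beta\gamma}=0$ for each $\gamma$. So $\Pi$ has left and right null vectors with no zero coordinate. Hence no coordinate vector lies in its column space or its row space, and changing any one entry raises its rank. In particular, changing $\rho_j$ raises the rank. But the minors of $\Pi$ are integer polynomials in $\rho$, and by algebraic independence a minor that vanishes at $\rho$ vanishes identically. This contradiction proves the claim.

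Thus $\mathcal W_0$ lies in the union of the sets $\PP(\C^J)\times\PP(\C^{J^c})$, where $J$ is a nonempty proper subset of $\{1,\dots,d\}$. Each of these is irreducible of dimension $d-2$. So $\mathcal W_0$ contains one of them. Fix the corresponding $J$.

\medskip
\textbf{Step 4: The next order in $\sigma$.} Take any $b$ with distinct positive coordinates on $J$ and zeros elsewhere, and any $c$ with distinct positive coordinates on $J^c$ and zeros elsewhere. By Step 3 there are complex solutions $(\sigma^\ell,b^\ell,c^\ell)\to(0,b,c)$ with $\sigma^\ell\ne0$. Put
\[
\omega^\ell_s=-\frac{\rho_s(b^\ell_sc^\ell_s)^2}{M\sigma^\ell},\qquad
\kappa_k=\frac{X^{(k)}(e)}{Y^{(k)}(e)} .
\]
By \eqref{eq:Ek}, for each $k\ge2$ the sums $\sum\omega^\ell_s(b^\ell_s)^{k-2}$ and $\sum\omega^\ell_s(c^\ell_s)^{k-2}$ converge as $\ell\to\infty$. The vectors $\omega^\ell$ are bounded. Otherwise, after normalizing, we would obtain a limit $\bar\omega\ne0$ with $\sum_J\bar\omega_sb_s^{k-2}=\sum_{J^c}\bar\omega_sc_s^{k-2}=0$ for all $k\ge3$, which the Vandermonde determinant forbids. Let $\omega$ be a limit point. By \eqref{eq:Ek} and \eqref{eq:Rk}, with $0^0=1$,
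\begin{equation}\label{eq:moments}
\sum\omega_sb_s^{k-2}=\kappa_kN(c)\sum\rho_sb_s^k,\qquad
\sum\omega_sc_s^{k-2}=\kappa_kN(b)\sum\rho_sc_s^k
\end{equation}
for all $k\ge 2$.

The first equation shows that $\kappa_k$ converges to some $\kappa$ with error $O(\vartheta^k)$, where $\vartheta$ is the ratio of the second largest coordinate of $b$ to the largest. The numbers $\kappa_k$ do not depend on $b$, and $b$ can be chosen to make $\vartheta$ as small as we like. So $\kappa_k-\kappa$ tends to zero faster than every geometric sequence. For fixed $b$ and $c$, the same is then true of
\[
\sum_{s\in J}\bigl(\omega_s-\kappa N(c)\rho_sb_s^2\bigr)b_s^{k-2},
\]
which forces all its coefficients to vanish. Arguing likewise with $c$, we have
\[
\omega_s=\kappa N(c)\rho_sb_s^2\quad(s\in J),\qquad
\omega_s=\kappa N(b)\rho_sc_s^2\quad(s\in J^c).
\]
Substitute these in the first equation of \eqref{eq:moments}. For $k\ge3$ only $J$ contributes, and $\kappa_k=\kappa$. For $k=2$ both $J$ and $J^c$ contribute, and $\kappa_2=2\kappa$.

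By analyticity, the equalities for $k\ge3$ give $X'''\equiv\kappa Y'''$. In particular $\kappa$ does not depend on $e$. The equality $X''(e)=2\kappa Y''(e)$ holds for all but countably many $e$, hence for all $e$. Differentiating it gives $\kappa Y'''\equiv2\kappa Y'''$. So $\kappa=0$ and $X''\equiv0$, contrary to $Z\not\equiv0$.
\end{proof}

\begin{corollary}\label{cor:crra}
Let $m\ge3$ and $n\ge2$, and let $u$ have constant relative risk aversion $\gamma>0$. At any budget, an onto, strategy-proof, non-dictatorial rule exists if and only if $\gamma=1$.
\end{corollary}

\begin{proof}
For $\gamma=1$ use Proposition~\ref{prop:log}. Otherwise take $u(z)=z^{1-\gamma}/(1-\gamma)$. The utility acts available at $(\pi,w)$ are those available at unit prices and wealth, with coordinate $s$ multiplied by $k_s=(w/\pi_s)^{1-\gamma}$. So the bijection $p\mapsto(k_sp_s)_s/(k\cdot p)$ of $\Delta$, applied to reports and outcomes, carries rules at one budget to rules at the other. It preserves ontoness, strategy-proofness and dictatorship. All budgets are therefore equivalent, and Theorem~\ref{thm:main} gives dictatorship at one of them.
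\end{proof}

\begin{remark}\label{rem:boundary}
\citet{CEH} allow zero probabilities. If $u$ is finite and continuous at zero, Theorem~\ref{thm:main} holds on their domain as well. Restrict a two-person rule to full-support reports, and intersect the option sets with $\Delta$. The proof of Lemma~\ref{lem:reg} is unchanged, except that $f$ is only shown to be Lipschitz near profiles with a full-support outcome. These are the only profiles at which we use this property. So one individual, say 1, dictates on full-support profiles. Now let $p\in\Delta$, let $r$ be arbitrary, and put $z=f(p,r)$. Every full-support type of individual 2 weakly prefers $p$ to $z$, and letting the type tend to $z$ gives $z=p$. Individual 1 can thus attain all of $\Delta$ against any report, and by continuity of $v$ she always obtains her own belief. Lemma~\ref{lem:merge} applies as before.

If $u(0+)=-\infty$, degenerate beliefs create trivial exceptions. One example is the rule that follows individual 2 when she is certain of state 1, and follows individual 1 otherwise.
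\end{remark}

\section{Efficient Belief Aggregation}\label{sec:eff}

By Proposition~\ref{prop:log}, logarithmic utility makes strategy-proofness compatible with efficiency and anonymity when there are three states and $n$ is odd. A fourth state removes this possibility. The next result needs only the assumptions of Section~\ref{sec:model}.

\begin{proposition}\label{prop:eff}
Let $m\ge4$. For every index and every budget, every efficient strategy-proof rule is dictatorial.
\end{proposition}

\begin{proof}
An efficient rule is unanimous. An efficient two-person rule selects a point between the reports, so it has no orthogonal pair and is dictatorial by Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:merge}, it remains to rule out an efficient strategy-proof three-person rule with No Veto Power. Fixing any one report of such a rule leaves an onto strategy-proof two-person rule, to which Lemmas~\ref{lem:option} and~\ref{lem:pairs} apply.

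Fix $q$, and give $T$ the inner product $\langle\cdot,\cdot\rangle_q$. Let $i,j,k$ be the individuals in any order. Let $\mathcal R_{jk}$ be the set of pairs $(\nu,\zeta)$ such that the outcome is $q$ when $i$, $j$ and $k$ report $q$, $q+t\nu$ and $q+t'\zeta$. By Lemma~\ref{lem:option}(b), the choice of $t,t'>0$ does not matter. Fix $\zeta\ne0$ with $q+\zeta\in\Delta$. Let $K$ be the tangent cone at $q$ of the option set of $j$, when $i$ reports $q$ and $k$ reports $q+\zeta$. By Lemma~\ref{lem:option}, $(\nu,\zeta)\in\mathcal R_{jk}$ if and only if $\nu\in K^\circ$.

We claim that $K$ is invariant under the orthogonal maps that fix $\zeta$. Take $\xi\notin\R\zeta$, with decomposition $\xi=\eta+\nu$. For small $t>0$, the reports $q-t\eta$, $q+t\nu$ and $q+\zeta$ yield the outcome $q$. If $\eta$ and $\nu$ are both nonzero, efficiency puts $\zeta$ in their span. In every case, then, $\nu$ is in the span of $\xi$ and $\zeta$. But $\nu$ is the gradient of $\frac12\operatorname{dist}(\xi,K)^2$. So the distance to $K$ is constant on each sphere on which $\langle\xi,\zeta\rangle_q$ and $\langle\xi,\xi\rangle_q$ are constant; these spheres are connected because $d\ge3$. This proves the claim.

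Consequently, if $\mathcal R_{jk}$ contains a pair of nonzero orthogonal vectors, we may replace the first by any nonzero vector orthogonal to the second. Exchanging $j$ and $k$, we may do the same with the second. Since $d\ge3$, such replacements lead to every orthogonal pair of nonzero vectors. To pass from $(\nu,\zeta)$ to $(\nu',\zeta')$, go through $(\nu'',\zeta)$ and $(\nu'',\zeta')$, where $\nu''\ne0$ is orthogonal to both $\zeta$ and $\zeta'$.

Each $\mathcal R_{jk}$ does contain such a pair. Fix the report of $i$ at some $z\ne q$. Both $j$ and $k$ can enforce $z$, so neither is decisive for $q$. Lemma~\ref{lem:pairs}(a) gives an orthogonal pair at $q$, and the outcome stays at $q$ when the report of $i$ moves to $q$.

It follows that $K^\circ$ contains every vector orthogonal to $\zeta$, so $K\subseteq\R\zeta$. As $q$, $\zeta$ and the order of the individuals were arbitrary, the outcome always lies on the line through any two distinct reports. This is impossible when the three reports are not collinear.
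\end{proof}

\section{Concluding Remarks}

We close with some comments on the hypotheses of Theorem~\ref{thm:main}.

Analyticity cannot be weakened to smoothness. An index that is logarithmic only at low wealth already admits a non-dictatorial rule at every budget.

\begin{example}
Let $u=\ln$ on $(0,z_0]$. Write $L(p)=\sum_{s<m}\pi_sx_s(p)$ for the outlay on the first $m-1$ states, and fix a positive $\bar L<\min\{w,z_0\min_s\pi_s\}$. At the reports $(p,r)$, choose the best portfolio for $p$ among those whose outlay is at least $\min\{L(r),\bar L\}$. This rule is unanimous and non-dictatorial, and individual 1 cannot gain by lying.

Individual 2 matters only when $L(p)<\bar L$. She then chooses an outlay in $[L(p),\bar L]$, which is divided among the states $s<m$ in proportion to $p_s$. Utility in these states is logarithmic, so her loss from this division, compared with her preferred division, does not depend on the outlay. Under her preferred division, her utility is concave in the outlay and peaks at $L(r)$. She therefore wants the point of $[L(p),\bar L]$ closest to $L(r)$, and truthful reporting gives it to her.
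\end{example}

Ontoness cannot be dropped, since a majority vote between two fixed portfolios is always strategy-proof. It also matters that society spends its whole budget. As \citet{ChenWang} observe in their setting, averaging the individuals' ideal utility acts is strategy-proof. Here that average is affordable, but it wastes wealth whenever the reports differ.

Two questions remain open. We do not know whether an analytic, non-logarithmic index can actually escape dictatorship at some budget. We also have not described all the onto strategy-proof rules under logarithmic utility.

\end{document}
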